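\documentclass{amsart}
\usepackage[letterpaper, portrait, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mch}{\mathcal H}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Special points from short moment sequences}
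\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the resolvent degree of the general complex polynomial satisfies $\RD(n)\le n-2-\floor{\sqrt n}$ for $n\ge5$, and $\RD(n)\le n-7$ for $n\ge22$. This lowers the best known bound on the Hamilton function $\mch(r)$, due to Reichstein--Scavia, for every $r\ge6$. It also gives the inequality $\mch(r)\le\binom r2+1$, which they ask about, for $r=6,7$. Over any field $k$ of positive characteristic we remove half of the parameters: $\RD_k(n)\le\floor{(n-1)/2}$. This follows from a bound on the resolvent degree of a finite classical group by its Witt index. In particular, Hilbert's Octic Conjecture fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The resolvent degree $\RD(n)$, defined by Brauer \cite{Bra75} and by Arnold--Shimura \cite{AS76}, is the least $\ell$ for which the roots of the general complex polynomial of degree $n$ can be built from its coefficients by field operations and algebraic functions of $\ell$ variables. Bring and Hamilton \cite{Ham36} showed that $\RD(n)\le n-4$ for $n\ge5$. Hilbert's Sextic Conjecture, 13th Problem, and Octic Conjecture predict equality for $n=6$, $7$, and $8$ \cite{Hil27}. No lower bound greater than $1$ is known for any $n$.

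Upper bounds are usually recorded through the \emph{Hamilton function}
\[
\mch(r)\coloneqq\min\{n\ge1 : n-\RD(n)\ge r\}.
\]
Brauer proved $\mch(r)\le(r-1)!+1$ for $r\ge4$. Wolfson \cite{Wol20}, Sutherland \cite{Sut21}, Heberle--Sutherland \cite{HS23}, and G\'omez-Gonz\'ales \cite{GG25} improved on this by finding linear subspaces on intersections of hypersurfaces. For instance, \cite[Theorem 1.1]{GG25} gives $\mch(7)\le74$ and $\mch(8)\le211$. Very recently, Reichstein--Scavia \cite[Theorem 1.2]{RS26} superseded these estimates for all $r\ge6$ by proving
\begin{equation}\label{eqn:RS}
\RD(n)\le n-2-\floor{\sqrt{n-2}}\quad(n\ge5),\qquad\text{so that}\qquad \mch(r)\le(r-2)^2+2\quad(r\ge4).
\end{equation}
They ask whether $r$ parameters can be removed as soon as the relevant variety of Tschirnhaus transformations is Fano, which would give
\begin{equation}\label{eqn:fano}
\mch(r)\le\binom r2+1.
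\end{equation}
This is classical for $r=4,5$. Our first result sharpens \eqref{eqn:RS} and settles the next two cases of \eqref{eqn:fano}.

\begin{theorem}[Appears as Theorem \ref{thm:zero_body}]\label{thm:zero}
We have $\RD(n)\le n-2-\floor{\sqrt n}$ for all $n\ge5$, and $\RD(n)\le n-7$ for all $n\ge22$. In particular,
\[
\mch(6)\le16,\qquad\mch(7)\le22,\qquad\text{and}\qquad\mch(r)\le(r-2)^2\quad\text{for all }r\ge5.
\]
\end{theorem}

For $r\ge8$ the gain over \eqref{eqn:RS} is only the additive constant $2$, and we do not prove \eqref{eqn:fano} over $\Cb$ in that range. In every other characteristic, however, we prove \eqref{eqn:fano} and replace its quadratic growth by linear growth. Write $\RD_k$ and $\mch_k$ for the same functions over a ground field $k$.

\begin{theorem}[Appears as Theorem \ref{thm:half_body}]\label{thm:half}
Let $k$ be any field of positive characteristic. Then
\[
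\RD_k(n)\le\floor{\frac{n-1}2}\quad\text{for all }n\ge3,\qquad\text{and hence}\qquad\mch_k(r)\le2r-2\quad\text{for all }r\ge3.
\]
\end{theorem}

To our knowledge, no bound $\RD_k(n)\le cn$ with $c<1$ was previously available over any field. Theorem \ref{thm:half} comes from a statement about the resolvent degree of finite groups.

\begin{theorem}[Appears as Theorem \ref{thm:witt_body}]\label{thm:witt}
Let $k$ have characteristic $p>0$. Let $V$ be a nondegenerate symplectic, unitary, or (if $p$ is odd) orthogonal space of Witt index $w$ over a finite field of characteristic $p$. Then every group $G$ of isometries of $V$ satisfies $\RD_k(G)\le\max\{w,1\}$.
\end{theorem}

The closest earlier result is due to Edens--Reichstein \cite[Proposition 3.1]{ER26}, who bound the resolvent degrees of $\mathrm{Sp}_N(q)$ and $\mathrm U_N(q)$ by $\max\{N-2,\RD_k(q+1)\}$. Theorem \ref{thm:witt} gives $\floor{N/2}$ for these groups, independently of $q$. The same authors showed that each of Hilbert's three conjectures fails in some characteristic $p\le7$. We find that small primes are not needed.

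\begin{corollary}[Appears as Corollary \ref{cor:hilbert_body}]\label{cor:hilbert}
Let $k$ have characteristic $p>0$. Then $\RD_k(8)\le3$. Moreover, $\RD_k(7)\le2$ if $p\equiv3,5,6\pmod7$, and $\RD_k(6)=1$ if $p\equiv11,14\pmod{15}$.
\end{corollary}

Thus all three conjectures fail in characteristic $41$, for example. The introduction of \cite{ER26} records the expectation that $\RD_k(G)=\RD_\Cb(G)$ whenever $p$ does not divide $|G|$. By Corollary \ref{cor:hilbert}, this expectation is incompatible with each of Hilbert's conjectures over $\Cb$.

\medskip
Our starting point is the central idea of \cite{RS26}. If $y$ is a polynomial of low degree in $x$, then the equations $\Tr(y)=\dots=\Tr(y^d)=0$ involve only the first few moments $\Tr(x^j)$. They can therefore be solved by an algebraic function of few variables, however large its degree. Over $\Cb$, we allow $y$ a pole at a well-chosen point and pass to a moment sequence of total mass zero. The resulting system has extra symmetry, which removes two more variables. In characteristic $p$, we replace the powers of $x$ by its Frobenius iterates. Then $d$ equations require only $d$ variables, rather than roughly $d^2$.

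\medskip
Section \ref{sec:background} collects what we need about level $\ell$ closures and twists. Section \ref{sec:special_points} constructs special points in both settings. Section \ref{sec:bounds_on_RD} proves Theorem \ref{thm:zero} and explains what is missing for \eqref{eqn:fano}. Section \ref{sec:groups} proves Theorems \ref{thm:half} and \ref{thm:witt}, with applications to Hilbert's conjectures and to some sporadic groups.

\section{Background}\label{sec:background}

All fields considered, other than finite fields, contain the ground field $k$, and transcendence degrees are taken over $k$. The number $\RD_k(G)$ depends only on the characteristic of $k$ \cite[Theorem 1.2]{Rei25}, so we take $k$ algebraically closed.

\subsection{Resolvent degree and special points}

\begin{definition}[{\cite{FW19,Rei25}}]
A finite extension $M/K$ has \emph{essential dimension} at most $\ell$ if it is the base change of an extension of a subfield of $K$ of transcendence degree at most $\ell$. It has \emph{level} at most $\ell$ if it embeds in a finite tower of such extensions starting at $K$. For a finite group $G$, the \emph{resolvent degree} $\RD_k(G)$ is the largest level of a $G$-Galois extension. We put $\RD_k(n)\coloneqq\RD_k(S_n)$ and $\RD(n)\coloneqq\RD_\Cb(n)$.

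The \emph{level $\ell$ closure} $K^{(\ell)}\subseteq\bar K$ is the compositum of all finite extensions of $K$ of level at most $\ell$. A field $L$ is \emph{closed at level $\ell$} if $L^{(\ell)}=L$.
\end{definition}

As in \cite{GG25}, points over such fields are called \emph{special points}. We will need only their existence, and never their density.

For the rest of the paper, $\ell\ge1$ is an integer, $L$ is a field closed at level $\ell$, and $\Gamma$ is its absolute Galois group. Homomorphisms from $\Gamma$ are assumed continuous.

\begin{lemma}\label{lemma:closed}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item If $F\subseteq L$ and $\trdeg F\le\ell$, then $\bar F\subseteq L$. Hence fewer than $N$ forms of positive degree in $N$ variables over $F$ have a common nonzero zero in $L^N$.
\item The field $L$ is perfect and closed under radicals, and $\Gamma$ has no nontrivial finite solvable quotient.
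\item If $M\subseteq\bar L$ is a $\Gamma$-stable subfield and $\trdeg M\le\ell$, then $M\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\alpha\in\bar F$. The coefficients of its minimal polynomial over $L$ are algebraic over $F$. So $L(\alpha)/L$ has essential dimension at most $\ell$, and $\alpha\in L$.

By (a), the polynomials $T^m-a$ and $T^m-T-a$ with $m\ge2$ and $a\in L$ split over $L$. Kummer and Artin--Schreier theory now give (b).

For (c), all conjugates of $\alpha\in M$ lie in $M$. So the minimal polynomial of $\alpha$ over $L$ has coefficients in $M\cap L$, and (a) applies.
\end{proof}

We use the following standard criterion; compare \cite[Proposition 8.1]{Rei25}.

\begin{lemma}\label{lemma:criterion}
We have $\RD_k(G)\le\ell$ if and only if, for every $L$ closed at level $\ell$, every homomorphism $\Gamma\to G$ is trivial. In particular, $\RD_k(n)\le\ell$ if and only if no such $L$ has a nontrivial extension of degree at most $n$.
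\end{lemma}

\begin{proof}
The field $K^{(\ell)}$ is closed at level $\ell$, and its finite subextensions over $K$ have level at most $\ell$ \cite[Sections 4 and 6]{Rei25}. If the condition holds, then every $G$-Galois extension of $K$ lies in $K^{(\ell)}$, so $\RD_k(G)\le\ell$.

Conversely, let $H$ be the image of a homomorphism $\Gamma\to G$. Since $\RD_k(H)\le\RD_k(G)\le\ell$ by \cite[Lemma 2.1(b)]{ER26}, the corresponding $H$-Galois extension of $L$ is trivial.
\end{proof}

\begin{lemma}\label{lemma:bezout}
Suppose that $L$ has no nontrivial extension of degree at most $\delta$. Then forms over $L$ of positive degrees $d_1,\dots,d_s$, in more than $s$ variables, have a common nonzero zero over $L$ whenever $d_1\cdots d_s\le\delta$.
\end{lemma}

\begin{proof}
The projective zero locus is nonempty. The degrees of its geometric irreducible components sum to at most $\delta$, by B\'ezout's inequality \cite[Example 12.3.1]{Ful98}. Intersect the union of the components of largest dimension with a general $L$-rational linear space of complementary dimension. The result is a nonempty $\Gamma$-stable set of at most $\delta$ points, each of which must be $L$-rational.
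\end{proof}

\subsection{Classical spaces and their twists}\label{subsec:twists}

Here $k$ has characteristic $p>0$, and $q$ is a power of $p$.

\begin{definition}
A \emph{classical space} is a vector space $V$ of finite dimension $N$ over $\Fb_Q\subset k$, with a nondegenerate form of one of the following kinds. Each kind comes with an integer $\theta$.
\begin{itemize}
\item[(S)] The form is alternating, $Q=q$, and $\theta=1$.
\item[(O)] The form is symmetric, $p$ is odd, $Q=q$, and $\theta=1$.
\item[(U)] The form is Hermitian, $Q=q^2$, and $\theta=q$.
\end{itemize}
The \emph{Witt index} $w$ is the largest dimension of a totally isotropic subspace of $V$.
\end{definition}

By the classification of forms over finite fields, $N=2w$ in case (S), $N\le2w+2$ in case (O), and $N\le2w+1$ in case (U).

Fix a basis of $V$, with Gram matrix $B$. On $\bar V\coloneqq V\otimes_{\Fb_Q}\bar L=\bar L^N$, define
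\[
\pair xy\coloneqq\sum_{i,j}B_{ij}x_iy_j^\theta\qquad\text{and}\qquad\varphi(x_1,\dots,x_N)\coloneqq(x_1^Q,\dots,x_N^Q).
\]
The group $\Isom(V)$ preserves this pairing and commutes with $\varphi$. Directly from the definitions,
\begin{equation}\label{eqn:symmetry}
\pair{\varphi x}{\varphi y}=\pair xy^Q,\qquad
\pair yx=\pm\pair xy\ \text{ in (S) and (O)},\qquad
\pair{\varphi x}y=\pair yx^q\ \text{ in (U)}.
\end{equation}

\begin{definition}
The \emph{twist} of $V$ by a homomorphism $\rho\colon\Gamma\to\Isom(V)$ is the $L$-vector space
\[
D\coloneqq\{x\in\bar V:\gamma(x)=\rho(\gamma)^{-1}x\text{ for all }\gamma\in\Gamma\},
\]
where $\gamma(x)$ is computed coordinatewise. We write $V^\Gamma$ for the subspace of $V$ fixed by $\rho(\Gamma)$.
\end{definition}

Galois descent gives $D\otimes_L\bar L=\bar V$. So $\dim_LD=N$, and vectors of $D$ which are independent over $L$ remain so over $\bar L$. The pairing takes values in $L$ on $D$, and $\varphi$ restricts to a bijection of $D$. Since $L$ is perfect, $\varphi$ and $\varphi^{-1}$ carry $L$-subspaces of $D$ to $L$-subspaces of the same dimension. Finally,
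\begin{equation}\label{eqn:fixed}
D\cap L^N=V^\Gamma\otimes_{\Fb_Q}L,
\end{equation}
because both sides consist of the vectors of $L^N$ fixed by $\rho(\Gamma)$.

\section{Special points via moments}\label{sec:special_points}

\subsection{Power sums}\label{subsec:power_sums}

In this subsection $k=\Cb$. We suppose that $L$ is not algebraically closed, and fix an extension $E/L$ of the smallest possible degree $n>1$. Thus every polynomial of degree less than $n$ splits over $L$. Write $\Tr=\Tr_{E/L}$, and for $d\ge1$ put
\[
\tau_d\coloneqq\{x\in E\setminus\{0\}:\Tr(x)=\Tr(x^2)=\dots=\Tr(x^d)=0\}.
\]
Clearly $\tau_1\ne\emptyset$. An element $x\in\tau_d$ is not in $L$, so it generates $E$ by the minimality of $n$. For $d<n$, Newton's identities show that its minimal polynomial has the form
\begin{equation}\label{eqn:reduced}
f(T)=T^n+a_{d+1}T^{n-d-1}+\dots+a_n,\qquad a_n\ne0,
\end{equation}
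and that $x\in\tau_{d+1}$ exactly when $a_{d+1}=0$. Replacing $x$ by $\lambda x$, with $\lambda\in L^\times$, multiplies $a_j$ by $\lambda^j$. So any one nonzero coefficient can be made equal to $1$.

\begin{lemma}\label{lemma:too_deep}
If $d<n$ and $n-d-1\le\ell$, then $\tau_d=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise, scale $x\in\tau_d$ so that $a_n=1$. The irreducible polynomial \eqref{eqn:reduced} then splits over $L$ by Lemma \ref{lemma:closed}(a), which is absurd.
\end{proof}

The next proposition is the new ingredient over $\Cb$. The corresponding step of \cite{RS26} uses polynomials of degree $d$ in $x$ and requires $d^2-d\le\ell$.

\begin{proposition}[Transformations with a pole]\label{prop:pole}
Let $2\le d<n$, and suppose that $d^2-d-2\le\ell$. If $\tau_{d-1}\ne\emptyset$, then $\tau_d\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $x\in\tau_{d-1}$ have minimal polynomial $f(T)=T^n+a_dT^{n-d}+\dots+a_n$. We may assume $a_d\ne0$. The polynomial
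\[
nf(T)-Tf'(T)=da_dT^{n-d}+\dots+na_n
\]
has degree between $1$ and $n-1$, and nonzero constant term. It therefore has a root $c\in L^\times$. Define an $L$-linear functional on Laurent polynomials by
\[
\mu\colon L[U,U^{-1}]\to L,\qquad\mu(P)\coloneqq\Tr\big(P(x-c)\big)-nP(-c),
\]
and put $\mu_j\coloneqq\mu(U^j)$. For $0\le j\le d-1$, expanding $(x-c)^j$ and using $x\in\tau_{d-1}$ gives $\mu_j=0$. The same expansion gives $\mu_d=\Tr(x^d)\ne0$. By the choice of $c$,
\[
\mu_{-1}=-\frac{f'(c)}{f(c)}+\frac nc=0.
\]

Consider the $d$-dimensional space $W$ of Laurent polynomials
\[
P=t_{-1}U^{-1}+t_1U+t_2U^2+\dots+t_{d-1}U^{d-1}.
\]
We have just seen that $\mu(1)=0$ and that $\mu(P)=0$ for all $P\in W$. We claim that some nonzero $P\in W$ also satisfies
\begin{equation}\label{eqn:system}
\mu(P^2)=\mu(P^3)=\dots=\mu(P^d)=0.
\end{equation}
These are $d-1$ forms in $d$ variables. All exponents occurring in $P^2,\dots,P^d$ lie between $-d$ and $d(d-1)$. So every coefficient of \eqref{eqn:system} is an integer multiple of some $\mu_j$ with $j$ in
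\[
J\coloneqq\{-d,\dots,-2\}\cup\{d,\dots,d(d-1)\},\qquad|J|=d^2-d.
\]

For $\alpha,\beta\in L^\times$, the functional $\nu(P)\coloneqq\alpha\,\mu(P(\beta U))$ has moments $\nu_j=\alpha\beta^j\mu_j$. The substitution $U\mapsto\beta U$ preserves $W$, so it suffices to solve \eqref{eqn:system} with $\nu$ in place of $\mu$. If $\mu_e\ne0$ for some $e\in J\setminus\{d\}$, choose $\beta$ with $\beta^{e-d}=\mu_d/\mu_e$. Otherwise take $\beta=1$. In both cases take $\alpha=(\beta^d\mu_d)^{-1}$. Then either $\nu_d=\nu_e=1$, or all $\nu_j$ with $j\in J$ lie in $\{0,1\}$. Hence
\[
\trdeg\Cb(\nu_j:j\in J)\le d^2-d-2\le\ell,
\]
and the claim follows from Lemma \ref{lemma:closed}(a).

Given such a $P$, put $\tilde P\coloneqq P-P(-c)$ and $y\coloneqq\tilde P(x-c)$. For $1\le i\le d$, the power $\tilde P^i$ is a linear combination of $1,P,\dots,P^i$, and it vanishes at $-c$. Therefore
\[
\Tr(y^i)=\mu(\tilde P^i)+n\tilde P(-c)^i=0.
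\]
Lastly, $U\tilde P$ is a nonzero polynomial of degree at most $d<n$, while $x-c$ has degree $n$ over $L$. So $y\ne0$, and $y\in\tau_d$.
\end{proof}

The following step is due to Reichstein--Scavia \cite[Section 3]{RS26}. It is a version of the count behind Tsen's theorem, and we include the proof for completeness.

\begin{lemma}\label{lemma:tsen}
Suppose that $n-d-2\le\ell$ and $\binom{d+2}2<n$. If $\tau_d\ne\emptyset$, then $\tau_{d+1}\ne\emptyset$.
\end{lemma}

\begin{proof}
Take $x\in\tau_d$. We may assume that $a_{d+1}=1$ in \eqref{eqn:reduced}. Put $F\coloneqq\Cb(a_{d+2},\dots,a_{n-1})$, so that $\trdeg F\le\ell$. Give $a_i$ weight $i$. Then $\Tr(x^j)$ is an integer polynomial of weight $j$ in the $a_i$, so its degree in $a_n$ is at most $j/n$. For $y=t_0+t_1x+\dots+t_{n-1}x^{n-1}$, we can therefore write
\[
\Tr(y^i)=\sum_{e=0}^{i-1}a_n^e\,G_{i,e}(t_0,\dots,t_{n-1}),
\]
with forms $G_{i,e}$ of degree $i$ over $F$. For $1\le i\le d+1$ there are $\binom{d+2}2<n$ such forms. By Lemma \ref{lemma:closed}(a) they have a common nonzero zero in $L^n$, and the corresponding $y$ lies in $\tau_{d+1}$.
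\end{proof}

For $d=5$ it is cheaper to use linear subspaces than Proposition \ref{prop:pole}. The next argument is an instance of Sylvester's obliteration method; compare \cite{Sut21,Heb21,GG25}.

\begin{lemma}\label{lemma:plane}
If $n\ge21$, then $\tau_5\ne\emptyset$.
\end{lemma}

\begin{proof}
Write $F_i(y)=\Tr(y^i)$. We apply Lemma \ref{lemma:bezout} repeatedly, with $\delta=20$.

First choose a nonzero common zero $v_1$ of $F_1,F_2,F_3$. For $z$ in a complement of $Lv_1$, the vanishing of $F_1,F_2,F_3$ on the span of $v_1$ and $z$ is expressed by three linear forms, two quadrics, and one cubic. The product of the degrees is $12$, so there is a nonzero solution $v_2$.

For $z$ in a complement of $Lv_1+Lv_2$, the vanishing of $F_1,F_2,F_3$ on the span of $v_1,v_2,z$ is expressed by six linear forms, three quadrics, and one cubic. The linear forms cut out a subspace $C$ with $\dim C\ge n-8$. Choose a nonzero common zero $z_1\in C$ of the three quadrics. In a complement of $Lz_1$ in $C$, choose a nonzero common zero $z_2$ of the quadrics and of their three polar linear forms at $z_1$. In both steps the product of the degrees is $8$. The quadrics now vanish on $Lz_1+Lz_2$, and the cubic has a nonzero zero $v_3$ there.

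Thus $F_1,F_2,F_3$ vanish on the three-dimensional span of $v_1,v_2,v_3$. As $4\cdot5=20$, the forms $F_4$ and $F_5$ have a common nonzero zero in this span.
\end{proof}

\subsection{Frobenius moments}\label{subsec:frobenius}

Now let $k$ have characteristic $p>0$, and let $V$, $\rho$, and $D$ be as in Section \ref{subsec:twists}. Throughout this subsection we assume that
\begin{equation}\label{eqn:no_fixed}
V\ne0\qquad\text{and}\qquad V^\Gamma=0.
\end{equation}

\begin{definition}
For $a\ge0$, the $a$th \emph{Frobenius moment} of $x\in\bar V$ is $b_a(x)\coloneqq\pair x{\varphi^ax}$.
\end{definition}

Each $b_a$ is an $\Isom(V)$-invariant form of degree $1+\theta Q^a$ over $\Fb_Q$. In case (S), $b_0$ is identically zero. The first nonzero moment defines the hypersurface used in \cite{ER26}. The equations $b_0=b_1=\dots=0$ are familiar from the Deligne--Lusztig varieties attached to Coxeter elements \cite{DL76,Lus76}. Our task is to find special points on their twists.

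\begin{lemma}\label{lemma:independent}
For every nonzero $x\in D$, the vectors $x,\varphi x,\dots,\varphi^\ell x$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=0}^\ell c_j\varphi^jx=0$, where the $c_j$ lie in $L$ and one of them equals $1$. Every coordinate of $x$ is then a root of the nonzero polynomial $\sum_jc_jT^{Q^j}$, whose coefficients generate a field of transcendence degree at most $\ell$. So $x\in L^N$ by Lemma \ref{lemma:closed}(a). This contradicts \eqref{eqn:fixed} and \eqref{eqn:no_fixed}.
\end{proof}

\begin{proposition}[Transformations by Frobenius iterates]\label{prop:frobenius}
There is a nonzero $x\in D$ with
\[
b_0(x)=b_1(x)=\dots=b_{\ell-1}(x)=0.
\]
\end{proposition}

\begin{proof}
We show by induction on $r$, for $0\le r\le\ell$, that some nonzero vector of $D$ has $b_a=0$ for all $a<r$. For $r=0$ any nonzero vector will do.

Let $1\le r\le\ell$, and let $x\in D$ be nonzero with $b_a(x)=0$ for all $a<r-1$. If $b_{r-1}(x)=0$ we are done. Otherwise, since $L$ is closed under radicals, we may scale $x$ so that $b_{r-1}(x)=1$. The subfield
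\[
F\coloneqq k\big(b_r(x),b_{r+1}(x),\dots,b_{2r-1}(x)\big)
\]
of $L$ has transcendence degree at most $r\le\ell$, and it contains $b_a(x)$ for all $a\le2r-1$. By \eqref{eqn:symmetry},
\begin{equation}\label{eqn:toeplitz}
\pair{\varphi^ix}{\varphi^jx}=
\begin{cases}
b_{j-i}(x)^{Q^i}&\text{if }0\le i\le j,\\
\pm b_{i-j}(x)^{Q^j}&\text{if }0\le j<i,\text{ in cases (S) and (O)},\\
b_{i-j-1}(x)^{qQ^j}&\text{if }0\le j<i,\text{ in case (U)}.
\end{cases}
\end{equation}
So $\pair{\varphi^ix}{\varphi^jx}\in F$ whenever $0\le i,j\le2r-1$.

Now put $y=t_0x+t_1\varphi x+\dots+t_r\varphi^rx$. For $0\le a\le r-1$, we have
\[
b_a(y)=\sum_{i,j=0}^r\pair{\varphi^ix}{\varphi^{j+a}x}\;t_i\,t_j^{\theta Q^a}.
\]
These are $r$ forms in $r+1$ variables with coefficients in $F$. By Lemma \ref{lemma:closed}(a), they have a common nonzero zero in $L^{r+1}$. The corresponding vector $y\in D$ is nonzero by Lemma \ref{lemma:independent}.
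\end{proof}

For non-split orthogonal spaces of even dimension, one more moment can be removed using only a square root. The linear algebra involved is that of Ogus's characteristic subspaces \cite{Ogu79}.

\begin{lemma}\label{lemma:nonsplit}
In case (O), suppose that $N=2\ell+2$ and that $V$ has Witt index $\ell$. Then there is a nonzero $y\in D$ with $b_0(y)=\dots=b_\ell(y)=0$.
\end{lemma}

\begin{proof}
The maximal totally isotropic subspaces of $\bar V$ have dimension $\ell+1$ and fall into two families. Two of them lie in the same family exactly when their intersection has even codimension in each. As $\varphi$ preserves isotropy and dimensions, it permutes the two families.

We check that it swaps them. Write $V$ as the orthogonal sum of $\ell$ hyperbolic planes and an anisotropic plane. Over $\bar L$, the last summand has two isotropic lines. Neither is defined over $\Fb_q$, so $\varphi$ exchanges them. Add one of these lines to an $\Fb_q$-rational maximal totally isotropic subspace of the hyperbolic part. The result meets its image under $\varphi$ in codimension $1$, as required.

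Take $x$ as in Proposition \ref{prop:frobenius}, and let $\Lambda'\subset D$ be the span of $x,\varphi x,\dots,\varphi^{\ell-1}x$. It has dimension $\ell$ by Lemma \ref{lemma:independent}, and it is totally isotropic by \eqref{eqn:toeplitz}. The plane $\Lambda'^\perp/\Lambda'$ has an isotropic line, since $L$ is closed under square roots. So $\Lambda'$ lies in a totally isotropic subspace $\Lambda\subset D$ of dimension $\ell+1$.

The intersection $\Lambda\cap\varphi\Lambda$ contains $\varphi x,\dots,\varphi^{\ell-1}x$, so its codimension in $\Lambda$ is at most $2$. This codimension is odd, hence equal to $1$. It follows that $\varphi^{-j}\Lambda\cap\varphi^{-j-1}\Lambda$ is a hyperplane in $\varphi^{-j}\Lambda$ for every $j$. By induction on $j$,
\[
\dim\big(\Lambda\cap\varphi^{-1}\Lambda\cap\dots\cap\varphi^{-j}\Lambda\big)\ge\ell+1-j.
\]
Taking $j=\ell$ gives a nonzero $y$ such that $y,\varphi y,\dots,\varphi^\ell y$ all lie in $\Lambda$. Since $\Lambda$ is totally isotropic, $b_a(y)=0$ for $a\le\ell$.
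\end{proof}

The next lemma plays the role of Lemma \ref{lemma:too_deep}.

\begin{lemma}\label{lemma:dimension}
Let $A\subseteq\{0,\dots,\ell\}$, with $0\notin A$ in case (S). If some nonzero $x\in D$ satisfies $b_a(x)=0$ for all $a\in A$, then $N-1-|A|>\ell$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\Pb^{N-1}_k$ be cut out by the $b_a$ with $a\in A$. If $\theta Q^a>1$, then $p$ divides $\theta Q^a$, and the differential of $b_a$ at $x$ is the linear form $v\mapsto\pair v{\varphi^ax}$. The only other possibility is $a=0$ in case (O), where the differential is $v\mapsto2\pair vx$. These $|A|$ linear forms are independent. Indeed, the vectors $\varphi^ax$ are independent by Lemma \ref{lemma:independent}, the matrix $B$ is invertible, and $t\mapsto t^\theta$ is an automorphism of $\bar L$. So $Y_{\bar L}$ is smooth of dimension $N-1-|A|$ at the point $[x]$.

Let $M\subseteq\bar L$ be generated over $k$ by the ratios of the coordinates of $x$. This is the function field of an irreducible closed subvariety $Z\subseteq Y$ with $[x]\in Z(\bar L)$. As $k$ is algebraically closed, $Z_{\bar L}$ is irreducible. Hence
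\[
\trdeg M=\dim Z\le N-1-|A|.
\]
The field $M$ is $\Gamma$-stable, because $\gamma(x)=\rho(\gamma)^{-1}x$ and the matrix $\rho(\gamma)$ has entries in $k$.

Suppose that $N-1-|A|\le\ell$. Then $M\subseteq L$ by Lemma \ref{lemma:closed}(c), so $x=\lambda x_0$ with $\lambda\in\bar L^\times$ and $x_0\in L^N$. We get $\rho(\gamma)x_0=\lambda\gamma(\lambda)^{-1}x_0$ for all $\gamma$. Thus the finite group $\rho(\Gamma)$ acts on the line through $x_0$ by a character, which is trivial by Lemma \ref{lemma:closed}(b). Then $x_0$ is a nonzero element of $V^\Gamma\otimes L$, contrary to \eqref{eqn:no_fixed}.
\end{proof}

\section{Bounds on \texorpdfstring{$\RD(n)$}{RD(n)}}\label{sec:bounds_on_RD}

In this section $k=\Cb$.

\subsection{Known bounds}

We take four values from the literature:
\begin{equation}\label{eqn:classical}
\RD(5)=1,\qquad\RD(6)\le2,\qquad\RD(9)\le4,\qquad\RD(10)\le5.
\end{equation}
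The first two are due to Bring and Hamilton \cite{Ham36}. The last two are cases of the bound $\RD(n)\le n-5$ for $n\ge9$, which goes back to Hilbert \cite{Hil27} and Wiman \cite{Wim27}. Complete proofs may be found in \cite{Seg45,Dix93,Wol20}.

\subsection{New bounds}

\begin{theorem}\label{thm:zero_body}
We have $\RD(n)\le n-2-\floor{\sqrt n}$ for all $n\ge5$, and $\RD(n)\le n-7$ for all $n\ge22$. In particular, $\mch(7)\le22$, and $\mch(r)\le(r-2)^2$ for all $r\ge5$.
\end{theorem}

\begin{proof}
For $n\ge5$, put $d(n)=5$ if $n\in\{22,23,24\}$, and $d(n)=\floor{\sqrt n}$ otherwise. Let $R(n)\coloneqq n-2-d(n)$. Since $d(n+1)\le d(n)+1$, the function $R$ is weakly increasing. All the assertions follow from the inequality $\RD(n)\le R(n)$, which we prove by induction on $n$. By \eqref{eqn:classical}, we may assume $n\notin\{5,6,9,10\}$.

Write $d=d(n)$ and $\ell=R(n)=n-d-2$. We first observe that
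\begin{equation}\label{eqn:fano_range}
\binom{d+2}2<n.
\end{equation}
For $d=2$ we have $n\ge7$, and for $d=3$ we have $n\ge11$. For $22\le n\le24$ the left side is $21$. In all other cases $d\ge4$, and then $\binom{d+2}2<d^2\le n$.

Let $L$ be closed at level $\ell$. By induction $\RD(n-1)\le R(n-1)\le\ell$, so $L$ has no nontrivial extension of degree less than $n$. By Lemma \ref{lemma:criterion}, it remains to rule out an extension $E/L$ of degree $n$. If one exists, then we are in the setting of Section \ref{subsec:power_sums}.

We claim that $\tau_d\ne\emptyset$. For $22\le n\le24$, this is Lemma \ref{lemma:plane}. Otherwise $n\ge d^2$, so
\[
\ell\ge d^2-d-2\ge e^2-e-2\qquad\text{for }2\le e\le d.
\]
Starting from $\tau_1\ne\emptyset$, we obtain the claim by applying Proposition \ref{prop:pole} to $e=2,\dots,d$ in turn.

Lemma \ref{lemma:tsen} and \eqref{eqn:fano_range} now give $\tau_{d+1}\ne\emptyset$. Since $n-(d+1)-1=\ell$, this contradicts Lemma \ref{lemma:too_deep}.
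\end{proof}

Table \ref{table:bounds} compares the results for $r=6$ and for the values of $r$ treated in \cite[Theorem 1.1]{GG25}.

\begin{table}[htbp]
\centering
\begin{tabular}{rrrrr}
\toprule
$r$&\cite{Sut21,GG25}&\cite{RS26}&Theorem \ref{thm:zero}&Theorem \ref{thm:half}\\
\midrule
6&21&18&16&10\\
7&74&27&22&12\\
8&211&38&36&14\\
11&59050&83&81&20\\
12&332641&102&100&22\\
13&3991681&123&121&24\\
20&227214539745187&326&324&38\\
21&3379030566912001&363&361&40\\
22&70959641905152001&402&400&42\\
\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds on $\mch(r)$. The last column bounds $\mch_k(r)$ in positive characteristic, and the others are over $\Cb$.}
\label{table:bounds}
\end{table}

\begin{remark}
To obtain \eqref{eqn:fano} for $r=d+2$ by this argument, one needs $\tau_d\ne\emptyset$ when $n=\binom{d+2}2+1$ and $\ell=\binom{d+1}2$. Proposition \ref{prop:pole} provides this for $d\le4$, and Lemma \ref{lemma:plane} provides it for $d=5$. The first case we cannot reach is $d=6$ and $n=29$. There the available level is $21$, while Proposition \ref{prop:pole} needs $28$.
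\end{remark}

\section{Bounds on \texorpdfstring{$\RD_k(G)$}{RD(G)} for finite groups}\label{sec:groups}

In this section $k$ has characteristic $p>0$.

\subsection{Classical groups}

\begin{theorem}\label{thm:witt_body}
Let $V$ be a classical space of Witt index $w$. Then $\RD_k(G)\le\max\{w,1\}$ for every subgroup $G$ of $\Isom(V)$.
\end{theorem}

\begin{proof}
Fix $\ell\ge1$ and a field $L$ closed at level $\ell$. By Lemma \ref{lemma:criterion}, it suffices to show that every homomorphism $\rho\colon\Gamma\to\Isom(V)$ is trivial whenever $V$ has Witt index $w\le\ell$. We induct on $N=\dim V$, the case $N=0$ being clear.

Let $N\ge1$. We first show that $V^\Gamma\ne0$. If not, then Section \ref{subsec:frobenius} applies, and there are three cases.
\begin{itemize}
\item In case (S) we have $N\le2\ell$. Take $A=\{1,\dots,\ell-1\}$.
\item In case (U) we have $N\le2\ell+1$. Here, and in case (O) when $N\le2\ell+1$, take $A=\{0,\dots,\ell-1\}$.
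\item What remains is case (O) with $N=2\ell+2$ and $w=\ell$. Take $A=\{0,\dots,\ell\}$.
\end{itemize}
Some nonzero vector of $D$ has $b_a=0$ for all $a\in A$. This follows from Proposition \ref{prop:frobenius} in the first two cases, and from Lemma \ref{lemma:nonsplit} in the third. But $N-1-|A|\le\ell$ in every case, which contradicts Lemma \ref{lemma:dimension}.

So there is a nonzero $v\in V^\Gamma$. If $\pair vv\ne0$, then $V=\Fb_Qv\oplus v^\perp$, and $v^\perp$ is a classical space of Witt index at most $\ell$. Hence $\rho$ is trivial by induction.

If $\pair vv=0$, then $v^\perp/\Fb_Qv$ is a classical space of Witt index $w-1$, on which $\Gamma$ acts trivially by induction. It also acts trivially on $\Fb_Qv$, and on $V/v^\perp$ because $\pair{\rho(\gamma)u}v=\pair uv$ for all $u\in V$. Thus $\rho(\Gamma)$ is a $p$-group, and it is trivial by Lemma \ref{lemma:closed}(b).
\end{proof}

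\subsection{New bounds for the symmetric groups}

\begin{theorem}\label{thm:half_body}
We have $\RD_k(n)\le\floor{(n-1)/2}$ for all $n\ge3$. Hence $\mch_k(r)\le2r-2\le\binom r2+1$ for all $r\ge3$.
\end{theorem}

\begin{proof}
The groups $S_3$ and $S_4$ are solvable, so we may assume $n\ge5$. Let $V_0\subset\Fb_p^n$ be the hyperplane $\sum x_i=0$, with the form $\sum x_iy_i$. This form is symmetric, and it is alternating when $p=2$. Its radical is zero if $p\nmid n$, and is spanned by $(1,\dots,1)$ if $p\mid n$.

The quotient $V$ of $V_0$ by its radical is therefore a classical space of dimension at most $n-1$. The group $S_n$ acts on it by isometries. The action is faithful, because a $3$-cycle acts nontrivially and every nontrivial normal subgroup of $S_n$ contains $A_n$. The Witt index of $V$ is at most $\floor{(n-1)/2}$, so Theorem \ref{thm:witt_body} gives the first assertion. Taking $n=2r-2$ gives $\RD_k(n)\le r-2=n-r$.
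\end{proof}

\begin{corollary}\label{cor:hilbert_body}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\RD_k(8)\le3$ for every $p$.
\item $\RD_k(7)\le2$ if $p\equiv3,5,6\pmod7$.
\item $\RD_k(6)=1$ if $p\equiv11,14\pmod{15}$.
\item $\RD_k(7)=1$ if $p=5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $n=8$ of Theorem \ref{thm:half_body}.

For (b), the space $V$ in that proof is orthogonal of dimension $6$. In the basis $e_i-e_{i+1}$, its Gram determinant is $7$. So its Witt index is $3$ if $-7$ is a square modulo $p$, and $2$ otherwise. By quadratic reciprocity, the latter happens exactly when $p\equiv3,5,6\pmod7$.

For (c) and (d), the triple cover $3\cdot A_6$ is a subgroup of $\SU_3(p)$ when $p\equiv11,14\pmod{15}$, and $3\cdot A_7$ is a subgroup of $\SU_3(5)$ \cite[Table 8.6]{BHR13}. A unitary space of dimension $3$ has Witt index $1$, so these groups have resolvent degree at most $1$. Finally, $\RD_k(3\cdot A_n)=\RD_k(A_n)=\RD_k(S_n)\ge1$ for $n=6,7$ and $p\ne3$, by \cite[Lemma 2.1 and Corollary 2.2]{ER26}.
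\end{proof}

\subsection{Real characters and the sporadic groups}

The same halving holds for any group with a faithful self-dual complex representation.

\begin{corollary}\label{cor:real}
Suppose that a finite group $G$ has a faithful complex representation of dimension $N\ge2$ whose character $\chi$ is real-valued. Then $\RD_k(G)\le\floor{N/2}$.
\end{corollary}

\begin{proof}
Let $W_1,\dots,W_s$ be the composition factors of a reduction of the representation modulo $p$, realized as absolutely irreducible modules over a large finite field. Since $\chi$ is real, this list is stable under duality. If $g\in G$ has order prime to $p$ and acts trivially on every $W_i$, then $\chi(g)=N$ and $g=1$. So the kernel of $G\to\prod_i\GL(W_i)$ is a $p$-group.

Let $L$ be closed at level $\floor{N/2}$, and let $\Gamma\to G$ be a homomorphism. By Lemmas \ref{lemma:closed}(b) and \ref{lemma:criterion}, it suffices to show that $\Gamma$ acts trivially on each $W=W_i$. This is clear if $\dim W=1$, so assume $\dim W>1$.

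If $W\not\cong W^*$, then $\dim W\le N/2$, and $W\oplus W^*$ carries an invariant nondegenerate alternating form. If $W\cong W^*$, then by Schur's lemma $W$ carries an invariant nondegenerate form which is symmetric or alternating. When $p=2$ this form is alternating, because its isotropic vectors form a submodule of codimension at most $1$. In each case $W$ is a submodule of a classical space of Witt index at most $\floor{N/2}$. So $\Gamma$ acts trivially on $W$, by Theorem \ref{thm:witt_body} and Lemma \ref{lemma:criterion}.
\end{proof}

For example, the sporadic groups $\mathrm{McL}$, $\mathrm{Fi}_{23}$, $\mathrm B$, and $\mathrm M$ have faithful orthogonal representations of dimensions $22$, $782$, $4371$, and $196883$; see \cite[Section 5]{GG25}. Hence, in every positive characteristic,
\[
\RD_k(\mathrm{McL})\le11,\qquad\RD_k(\mathrm{Fi}_{23})\le391,\qquad\RD_k(\mathrm B)\le2185,\qquad\RD_k(\mathrm M)\le98441.
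\]
The bounds given over $\Cb$ in \cite[Theorem 1.3]{GG25} are $18$, $775$, $4364$, and $196872$. Our argument relies on the additivity of $\varphi$, and it does not improve them in characteristic $0$.

\end{document}
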